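\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\title[Equations of unequal degrees]{Equations of unequal degrees over
fields of type $C_i$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Field of type $C_i$, normic form, Tsen rank, Kato--Kuzumaki
conditions. 2020 MSC: 11E76, 11D72 (primary), 12G10, 14G05, 19D45
(secondary)}

\begin{abstract}
Let $F$ be a $C_i$-field. Lang proved that forms of degrees
$d_1,\dots,d_r$ in more than $d_1^i+\dots+d_r^i$ variables have a
nontrivial common zero over $F$, provided that $F$ has normic forms of
order $i$ of all degrees. We show that one normic form of prime power
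degree, over some algebraic extension of $F$, is enough. This applies
to every $C_2$-field that is not of dimension $\le 1$. For two variants
of the problem we need no normic hypothesis. The Kato--Kuzumaki
property $C_1^q$ passes from hypersurfaces to intersections of
hypersurfaces of arbitrary degrees, and every strongly $C_i$-field
satisfies Tsen's condition $T_i$. The problem for arbitrary
$C_i$-fields is not settled.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $i$ be a positive integer. A field $F$ is of type $C_i$ if each
form over $F$ of degree $d\ge 1$ in more than $d^i$ variables has a
nontrivial zero. It is of type $C_i'$ if any forms of positive degrees
$d_1,\dots,d_r$ in $n$ variables have a nontrivial common zero whenever
\begin{equation}\label{tsen}
n>d_1^i+\dots+d_r^i .
\end{equation}
When forms are replaced by polynomials without constant term, the first
definition gives the strongly $C_i$-fields of Lang \cite{La}, and the
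second gives the condition $T_i$ of Tsen \cite{Ts}. The least $i$ for
which $T_i$ holds is the Tsen rank of $F$ (taken to be $0$ if $F$ is
algebraically closed). A form of degree $d>1$ in exactly $d^i$ variables
with only the trivial zero is called normic of order $i$.

Equations of the same degree are well understood. By results of Lang
and Nagata (\cite{Na}, Theorem~1a), $r$ forms of degree $d$ in more
than $rd^i$ variables over a $C_i$-field have a nontrivial common zero.
For unequal degrees, Lang showed that $C_i$ implies $C_i'$ if $F$ has a
normic form of order $i$ of \emph{every} degree (\cite{La}, Theorem~4).
Under the same hypothesis, a strongly $C_i$-field satisfies $T_i$ (see
\cite{SW}, Sect.~2). The hypothesis is restrictive. For example, it
fails for a perfect field whose absolute Galois group is a
pro-$p$-group, because there every binary form of degree prime to $p$
has a nontrivial zero. Whether $C_i$ always implies $C_i'$ is recorded
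as an open question by Colliot-Th\'el\`ene (\cite{CT}, Sect.~5) and by
Wittenberg (\cite{W1}, Sect.~1.1.4).

The same question arises for the conditions of Kato and Kuzumaki
\cite{KK}. Let $q\ge 0$, and let $K_q$ denote Milnor $K$-theory. For an
$F$-scheme $X$ of finite type, let $N_q(X/F)$ be the subgroup of
$K_q(F)$ generated by the norm groups $N_{L/F}(K_q(L))$, where $L/F$ is
finite and $X(L)\ne\emptyset$. The field $F$ is of type $C_1^q$ if
$N_q(Z/E)=K_q(E)$ for each finite extension $E/F$ and each hypersurface
$Z\subset\mathbb{P}^{n-1}_E$ of degree $d<n$. Intersections of
hypersurfaces over such fields have been studied by Gambardella and
Shaw \cite{GS}. Wittenberg's strong $C_1^q$ property \cite{W2} does
cover intersections of arbitrary degrees, but it is a more demanding
condition, imposed on all proper schemes (see also \cite{GK}).

In this paper we remove the normic hypothesis entirely for strongly
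$C_i$-fields, and we answer the question affirmatively for all
$C_1^q$-fields. For $C_i$-fields our answer is partial: we replace
Lang's infinitely many normic forms by a single one of prime power
degree. When $i=2$, the only fields left undecided are of dimension
$\le 1$, that is, fields whose algebraic extensions all have trivial
Brauer group.

\section{\bf Statements of the main results}

We begin with the case $i=2$, in which the hypothesis can be expressed
through Brauer groups.

\begin{theo}\label{thC2}
Let $F$ be a $C_2$-field, and suppose that ${\rm Br}(L)\neq\{0\}$ for
some algebraic extension $L/F$. Then forms over $F$ of degrees
$d_1,\dots,d_r$ in more than $d_1^2+\dots+d_r^2$ variables have a
nontrivial common zero over $F$.
\end{theo}

The general statement is the following.

\begin{theo}\label{thmain}
Let $F$ be a $C_i$-field. If some algebraic extension of $F$ has a
normic form of order $i$ whose degree is a prime power, then $F$ is of
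type $C_i'$.
\end{theo}

To deduce Theorem \ref{thC2}, take a nonzero element of ${\rm Br}(L)$
of prime order $p$. It is represented by a central division $L$-algebra
of degree $p^a$, with $a\ge1$. The reduced norm of this algebra is a
form of degree $p^a$ in $p^{2a}$ variables with only the trivial zero,
so Theorem \ref{thmain} applies. Cases with larger $i$ are given in
Corollary \ref{corcd}.

The next two theorems carry no auxiliary hypothesis.

\begin{theo}\label{thKK}
Let $F$ be a field of type $C_1^q$, where $q\ge0$. Let
$X\subset\mathbb{P}^{n-1}_F$ be defined by forms of positive degrees
$d_1,\dots,d_r$, with $n>d_1+\dots+d_r$. Then $N_q(X/F)=K_q(F)$.
\end{theo}

Here $X$ need not be smooth or of the expected dimension. For $q=0$,
the conclusion says that $X$ has a zero-cycle of degree $1$.

\begin{theo}\label{thTsen}
A field is strongly $C_i$ if and only if it satisfies $T_i$. In
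particular, every strongly $C_i$-field is of type $C_i'$.
\end{theo}

Thus the Tsen rank of a field can be computed from single equations.
In view of Theorem \ref{thC2}, the following is what remains of the
original question for $i=2$.

\begin{prob}\label{prob}
Is every $C_2$-field of dimension $\le1$ of type $C_2'$?
\end{prob}

We use the following conventions. A \emph{system} over a field $E$ is a
finite family of polynomials without constant term in $N\ge1$
variables, each with an assigned degree, which is a positive integer
not less than its true degree. In a \emph{system of forms}, a member of
assigned degree $d$ is homogeneous of degree $d$ or is zero. From now
on, the degree of a member of a system means its assigned degree. With
$i$ fixed, the \emph{weight} of a system $S$ in $N$ variables is
\[
w(S)=\frac1N\sum_{g\in S}(\deg g)^i ,
\]
so that \eqref{tsen} says that the weight is less than $1$.

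Section 3 describes some operations on systems without nontrivial
zeros, and proves Theorem \ref{thTsen}. Theorems \ref{thmain} and
\ref{thKK} are proved in Section 4, from one proposition. Two known
devices enter its proof. The first is the substitution of forms into
forms, as in \cite{La} and \cite{Na}; it multiplies degrees. The second
is taking the product of forms in the same variables, none of which has
a nontrivial zero; it adds degrees. Ax \cite{Ax} and Chipchakov
\cite{Ch} used the second device to reach prescribed degrees over
fields of dimension $\le1$. The main new step is Lemma \ref{lemkey},
where the two devices alternate. It turns a hypothetical counterexample
into a substitute for the missing normic forms.

\section{\bf Preliminaries on anisotropic systems and proof of Theorem
\ref{thTsen}}

Let $E$ be a field, and let $\KK$ be a class of field extensions of $E$
with $E\in\KK$. We call a system over $E$ \emph{$\KK$-anisotropic} if it
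has no nontrivial common zero over any field in $\KK$. When
$\KK=\{E\}$, we just say anisotropic; a larger class is needed only for
Theorem \ref{thKK}. A $\KK$-anisotropic system has at least one nonzero
member. The following operations preserve $\KK$-anisotropy, and they
take systems of forms to systems of forms.

\medskip\noindent
(A) Setting some, but not all, of the variables equal to $0$.

\smallskip\noindent
(B) Taking the union of several copies of a system, in disjoint sets of
variables. This does not change the weight.

\smallskip\noindent
(C) Replacing members $g_1,\dots,g_m$ of the same degree $e$ by the
polynomials $f_j(g_1,\dots,g_m,0,\dots,0)$, of degrees $e\deg f_j$,
where $(f_1,\dots,f_r)$ is a $\KK$-anisotropic system in at least $m$
variables.

\medskip
The assertion is clear for (A) and (B). For (C), note that the new
polynomials vanish at a point over $L\in\KK$ only if $g_1,\dots,g_m$
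vanish there.

Fix a $\KK$-anisotropic system $T=(f_1,\dots,f_r)$ in $n$ variables,
with degrees $d_1,\dots,d_r$ and weight $\lambda$. Let $S$ be a
$\KK$-anisotropic system in $N$ variables, and let $A$ be a subfamily
of $S$. Take $n$ copies of $S$, and for each $g\in A$, substitute the
$n$ copies of $g$ into $T$, as in (C). We say that the resulting system
$S'$ is obtained by \emph{splitting} $A$. It is $\KK$-anisotropic, it
has $nN$ variables, and
\begin{equation}\label{split}
w(S')=\frac{\lambda}{N}\sum_{g\in A}(\deg g)^i+
\frac1N\sum_{g\in S\setminus A}(\deg g)^i .
\end{equation}
Let $T^{(0)}$ consist of a single variable, and let $T^{(k+1)}$ be
obtained by splitting all of $T^{(k)}$. Then $T^{(k)}$ has $n^k$
variables and weight $\lambda^k$. Each of its degrees is a product of
$k$ numbers from $d_1,\dots,d_r$, with repetitions allowed.

\begin{proof}[Proof of Theorem \ref{thTsen}]
A field satisfying $T_i$ is clearly strongly $C_i$. For the converse we
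use Theorem~1b of \cite{Na}: over a strongly $C_i$-field, $R$
polynomials without constant term, of degrees at most $D$, in more than
$RD^i$ variables have a nontrivial common zero.

Suppose that a strongly $C_i$-field has an anisotropic system $T$ of
weight less than $1$. Restrict $T$ to the common kernel of its members
of degree $1$, and discard these members. This preserves inequality
\eqref{tsen}, so we may assume that $d_j\ge2$ for all $j$. Put
$\lambda=w(T)$ and $d=\max d_j$, and choose $m\ge1$ with
$\lambda^md^i<1$.

All degrees in $T^{(m)}$ are at most $d^m$. Starting from $T^{(m)}$, we
repeatedly split the subfamily of all members of degree at most
$d^{m-1}$. (This is a stopping rule of the kind used in Tunstall's
variable-to-fixed length codes \cite{Tu}.) The degrees never exceed
$d^m$, and by \eqref{split} the weight never increases. A member that
is split is replaced by members of at least twice its degree. Hence,
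after finitely many steps, we reach an anisotropic system whose degrees
all lie in the interval $(d^{m-1},d^m]$. If it has $R$ members and $N$
variables, then $Rd^{(m-1)i}\le\lambda^mN$. This gives $R(d^m)^i<N$,
contrary to Nagata's theorem.
\end{proof}

For forms, nearly equal degrees do not suffice; they must be made
equal. Given $D\ge1$, denote by $\delta(D)$ the infimum of the weights
of $\KK$-anisotropic systems of forms all of degree $D$. The form $X^D$
shows that $\delta(D)\le D^i$. The next lemma is a quantitative version
of the argument behind Theorem~4 of \cite{La}.

\begin{lemm}\label{lemdelta}
Let $T$ be a $\KK$-anisotropic system of forms, with degrees
$d_1,\dots,d_r$ and weight $\lambda$, and put $P=d_1\cdots d_r$. Then,
for any positive integers $D$ and $k$,
\[
\delta(P^kD)\le\lambda^k\max_{m\mid P^k}\delta(mD).
\]
\end{lemm}

\begin{proof}
Write $T=(f_1,\dots,f_r)$, and let $n$ be its number of variables. Let
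$D'$ be a multiple of $P$. For each $j$, take a $\KK$-anisotropic
system $S_j$ of forms of degree $D'/d_j$. By (B), we may arrange that
all $S_j$ have the same number $M$ of variables, without changing their
weights. Take $M$ copies of $T$, and for each $j$, substitute the $M$
copies of $f_j$ into $S_j$. We obtain a $\KK$-anisotropic system of
forms of degree $D'$ in $nM$ variables, of weight
$n^{-1}\sum_jd_j^i\,w(S_j)$. Passing to infima, we get
\[
\delta(D')\le\lambda\max_j\delta(D'/d_j).
\]
This inequality can be applied $k$ times in succession, starting from
$D'=P^kD$, because a product of $\kappa<k$ of the numbers $d_j$ divides
$P^{\kappa}$.
\end{proof}

Let $p$ be a prime and $\nu$ a positive integer. In place of normic
forms, we shall work with the following condition on $E$ and $\KK$.

\medskip\noindent
$({\rm N}_{p,\nu})$ For each integer $b\ge0$, there is a
$\KK$-anisotropic form $\Phi_b$ over $E$ of degree $\nu p^b$ in
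$p^{bi}$ variables.

\begin{lemm}\label{lemN}
Let $p$ be a prime and $a$ a positive integer.

{\rm (a)} If there is a $\KK$-anisotropic form of degree $p^a$ in
$p^{ai}$ variables, then $({\rm N}_{p,\nu})$ holds with $\nu=p^a$.

{\rm (b)} If $\KK=\{E\}$ and some algebraic extension of $E$ has a
normic form of order $i$ and degree $p^a$, then $({\rm N}_{p,\nu})$
holds for some $\nu$.
\end{lemm}

\begin{proof}
(a) Let $\Psi$ be the given form. Then $\Psi^{(k)}$ is a single
$\KK$-anisotropic form of degree $p^{ak}$ in $p^{aki}$ variables. Given
$b$, choose $k$ with $b<ak\le b+a$. Set all but $p^{bi}$ of the
variables equal to $0$, and raise the resulting form to the power
$p^{a+b-ak}$.

(b) The coefficients of the normic form generate a finite extension
$L/E$, over which the form is anisotropic. By (a), for each $b$ there
is an anisotropic form $\Phi_b'$ over $L$ of degree $p^{a+b}$ in
$p^{bi}$ variables. Let $\Phi_b$ be its norm from $L[X]$ to $E[X]$,
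where $X$ stands for these variables. This is a form of degree
$[L:E]p^{a+b}$. For a nonzero vector $x$ over $E$, we have
$\Phi_b(x)=N_{L/E}(\Phi_b'(x))\neq0$.
\end{proof}

\begin{lemm}\label{lemmerge}
Assume $({\rm N}_{p,\nu})$. In a $\KK$-anisotropic system of forms, any
$R\ge1$ members of the same degree $e$ can be replaced by one form of
degree at most $\nu p\,(Re^i)^{1/i}$, so that the system remains
$\KK$-anisotropic.
\end{lemm}

\begin{proof}
Let $b\ge0$ be the least integer with $p^{bi}\ge R$. Then
$p^b\le pR^{1/i}$. Substitute the given members into $\Phi_b$, as
in (C).
\end{proof}

\section{\bf Proofs of Theorems \ref{thmain} and \ref{thKK}}

Both theorems follow from the next statement.

\begin{prop}\label{propmain}
Assume that $E$ and $\KK$ satisfy $({\rm N}_{p,\nu})$, and that there is
a $\KK$-anisotropic system of forms $T$ of weight $\lambda<1$. Then, for
some $D\ge1$, there is a $\KK$-anisotropic form over $E$ of degree $D$
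in more than $D^i$ variables.
\end{prop}

The hypotheses of Proposition \ref{propmain} are in force until its
proof is complete. As before, $T$ has $n$ variables and degrees
$d_1,\dots,d_r$; note that $\lambda>0$. We first construct a system
with very few members, compared with the margin by which it satisfies
\eqref{tsen}.

\begin{lemm}\label{lemfew}
For each real $\eta>0$, there are integers $c\ge h\ge1$ and a
$\KK$-anisotropic system of forms $(g_1,\dots,g_s)$ in $p^{ci}$
variables, such that
\[
s\le p^{\eta h}\quad\text{and}\quad \deg g_j\le p^{c-h},\quad
j=1,\dots,s.
\]
\end{lemm}

\begin{proof}
At most $(k+1)^r$ distinct degrees occur in $T^{(k)}$. If $R_e$ members
of $T^{(k)}$ have degree $e$, then $R_ee^i\le\lambda^kn^k$. Apply Lemma
\ref{lemmerge} once to each of these groups of members. We obtain a
$\KK$-anisotropic system of $s\le(k+1)^r$ forms in $n^k$ variables, of
degrees at most $\nu p\,\lambda^{k/i}n^{k/i}$.

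Define the integer $c$ by $p^c\le n^{k/i}<p^{c+1}$, and set all but
$p^{ci}$ variables equal to $0$. Let $h$ be the largest integer with
$p^h\le\lambda^{-k/i}/(\nu p^2)$. Then all degrees are at most
$p^{c-h}$, which also shows that $c\ge h$. As $k\to\infty$, the number
$h$ grows linearly in $k$, whereas $s\le(k+1)^r$. So $h\ge1$ and
$s\le p^{\eta h}$ for large $k$.
\end{proof}

In the next two lemmas, we fix $\eta$, and take $c$, $h$ and
$g_1,\dots,g_s$ as in Lemma \ref{lemfew}. The powers of $\Phi_b$ have
degrees $\nu\Delta$ with $\Delta$ divisible by $p^b$. We show that each
use of the forms $g_j$ weakens this divisibility requirement by a
factor $p^h$, at the cost of multiplying the number of forms by $s$.

\begin{lemm}\label{lemkey}
Let $t$, $b$ and $\Delta$ be integers such that
\[
t\ge0,\qquad b\ge ct,\qquad \Delta\ge p^{b+c},\qquad
p^{b-ht}\mid\Delta .
\]
Then there is a $\KK$-anisotropic system of at most $s^t$ forms, all of
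degree $\nu\Delta$, in $p^{bi}$ variables.
\end{lemm}

\begin{proof}
We use induction on $t$. For $t=0$, take the form
$\Phi_b^{\Delta/p^b}$.

Let $t\ge1$. Put $e_j=\deg g_j$ and $u=b-c-h(t-1)$; we have $u\ge0$,
because $h\le c$ and $b\ge ct$. Since $e_j\le p^{c-h}$, the exponent of
$p$ in $e_jp^u$ is at most $c-h+u=b-ht$. Hence $\gcd(e_jp^u,p^b)$
divides $\Delta$, and the congruence
$e_jp^uz\equiv\Delta\pmod{p^b}$ has an integer solution $z$. Adding to
$p^uz$ a suitable multiple of $p^b$, and noting that $u\le b$, we find
an integer $\Delta_j$ with
\begin{equation}\label{Deltaj}
p^u\mid\Delta_j,\qquad p^b\le\Delta_j<2p^b,\qquad
e_j\Delta_j\equiv\Delta\pmod{p^b}.
\end{equation}
Then $e_j\Delta_j<2p^{b+c-h}\le p^{b+c}\le\Delta$. Therefore
\[
\Delta=e_j\Delta_j+a_jp^b
\]
for a positive integer $a_j$.

By \eqref{Deltaj}, the triple $(t-1,\,b-c,\,\Delta_j)$ satisfies the
hypotheses of the lemma. By induction, there is a $\KK$-anisotropic
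system $S_j$ of at most $s^{t-1}$ forms of degree $\nu\Delta_j$ in
$M=p^{(b-c)i}$ variables.

Divide a set $X$ of $p^{bi}$ variables into $M$ blocks $X_1,\dots,X_M$,
each of $p^{ci}$ variables, and consider the forms
\begin{equation}\label{product}
G\bigl(g_j(X_1),\dots,g_j(X_M)\bigr)\cdot\Phi_b(X)^{a_j},\qquad
1\le j\le s,\quad G\in S_j .
\end{equation}
There are at most $s^t$ of them, and each has degree
$\nu\Delta_je_j+\nu p^ba_j=\nu\Delta$.

Let $x=(x_1,\dots,x_M)$ be a nonzero vector over a field $L\in\KK$.
Some block $x_\mu$ is nonzero, so $g_j(x_\mu)\ne0$ for some $j$. For
this $j$, the vector $(g_j(x_1),\dots,g_j(x_M))$ is nonzero, so some
$G\in S_j$ does not vanish at it. Also $\Phi_b(x)\ne0$. Thus one of the
forms \eqref{product} does not vanish at $x$.
\end{proof}

The next estimate takes over the role of normic forms of all degrees.

\begin{lemm}\label{lemsmall}
Put $C=s(\nu p^{c+1})^i$. For each positive integer $m$, the inequality
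$\delta(\nu mp^B)\le Cm^{\eta}$ holds for all sufficiently large
integers $B$.
\end{lemm}

\begin{proof}
Let $t=\lceil(\log_pm)/h\rceil$ and $B\ge c(t+1)$. Put $\Delta=mp^B$
and $b=B-c+\lfloor\log_pm\rfloor$. Then
\[
b\ge ct,\qquad b-ht\le B,\qquad p^{b+c}\le\Delta<p^{b+c+1}.
\]
So Lemma \ref{lemkey} applies, and it gives
\[
\delta(\nu\Delta)\le s^t(\nu\Delta)^ip^{-bi}\le s^t(\nu p^{c+1})^i .
\]
Since $t\le1+(\log_pm)/h$ and $s\le p^{\eta h}$, we have
$s^t\le sm^\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmain}]
Put $P=d_1\cdots d_r$, and choose $\eta>0$ with $\lambda P^\eta<1$. Let
$C$ be the constant of Lemma \ref{lemsmall} for this $\eta$. Choose
$k\ge1$ so that $C(\lambda P^\eta)^k<(\nu p)^{-i}$. Finally, choose $B$
so large that the inequality of Lemma \ref{lemsmall} holds for every
divisor $m$ of $P^k$. Put $e=\nu P^kp^B$. By Lemma \ref{lemdelta},
\[
\delta(e)\le\lambda^k\max_{m\mid P^k}\delta(\nu mp^B)
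\le C(\lambda P^\eta)^k<(\nu p)^{-i}.
\]
Hence there is a $\KK$-anisotropic system of $R$ forms of degree $e$ in
$N$ variables, with $(\nu p)^iRe^i<N$. Lemma \ref{lemmerge} replaces it
by a single $\KK$-anisotropic form in $N$ variables, whose degree $D$
satisfies $D^i\le(\nu p)^iRe^i<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Take $E=F$ and $\KK=\{F\}$. By Lemma \ref{lemN}~(b), condition
$({\rm N}_{p,\nu})$ holds for some $p$ and $\nu$. If $F$ were not of
type $C_i'$, it would have an anisotropic system of forms of weight
less than $1$. Proposition \ref{propmain} would then give a form
violating the $C_i$ condition.
\end{proof}

For Theorem \ref{thKK} we use the norm form of a normal extension of
prime degree, which acquires a nontrivial zero only over fields
containing that extension. Forms with this property were used in place
of normic forms in \cite{GS}, Sect.~3.1.

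\begin{proof}[Proof of Theorem \ref{thKK}]
We need two standard properties of norm maps in Milnor $K$-theory: they
are transitive, and restriction to a finite extension followed by the
norm is multiplication by the degree (\cite{GiSz}, Sect.~7.3).

Since $r<n$, there is a finite normal extension $M/F$ with
$X(M)\neq\emptyset$. The group $K_q(F)/N_q(X/F)$ is annihilated by
$[M:F]$. Suppose that it is nonzero. Then there are a prime $p$ and a
nonzero homomorphism $\varphi\colon K_q(F)\to\mathbb{Z}/p\mathbb{Z}$
that vanishes on $N_q(X/F)$. Call a finite extension $L/F$ \emph{null}
if $\varphi\circ N_{L/F}=0$. The following facts are immediate:

\smallskip
(i) $F$ is not null, and $L$ is null whenever $X(L)\ne\emptyset$;

(ii) a finite extension of a null field is null;

(iii) if $L$ is not null and $[L':L]$ is prime to $p$, then $L'$ is not
null.

\smallskip
Let $M_s$ be the separable closure of $F$ in $M$, and let $E_0$ be the
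fixed field of a Sylow $p$-subgroup of ${\rm Gal}(M_s/F)$. By (i) and
(iii), $M$ is null and $E_0$ is not. The extension $M_s/E_0$ is a tower
of cyclic extensions of degree $p$, and $M/M_s$ is a tower of purely
inseparable extensions of prime degree. In the combined tower there is
a step $E'/E$ such that $E'$ is null and $E$ is not. This step is
normal, and by (iii) its degree is $p$.

Let $\KK$ be the class of finite extensions of $E$ that are not null,
and take $i=1$. By (i), the equations of $X$ form a $\KK$-anisotropic
system over $E$, and its weight is less than $1$. Let $\Psi$ be the
norm form of $E'/E$; it has degree $p$ and $p$ variables. If $L\in\KK$,
then (ii) shows that $E'$ does not embed in $L$ over $E$. As $E'/E$ is
normal of prime degree, $E'\otimes_EL$ is then a field, so $\Psi$ has
no nontrivial zero over $L$. By Lemma \ref{lemN}~(a), condition
$({\rm N}_{p,p})$ holds.

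Proposition \ref{propmain} now yields a hypersurface
$Z\subset\mathbb{P}^{N-1}_E$ of degree $D<N$, such that every finite
extension $L/E$ with $Z(L)\ne\emptyset$ is null. Hence
$\varphi\circ N_{E/F}$ vanishes on $N_q(Z/E)$. But $N_q(Z/E)=K_q(E)$,
because $F$ is of type $C_1^q$. So $E$ is null, a contradiction.
\end{proof}

We conclude with further cases covered by Theorem \ref{thmain}, and a
consequence for inhomogeneous equations. We write ${\rm cd}_p(F)$ for
the cohomological $p$-dimension of the absolute Galois group of $F$.

\begin{coro}\label{corcd}
A $C_i$-field $F$ is of type $C_i'$ in each of the following cases:

{\rm (a)} ${\rm char}(F)\ne2$ and ${\rm cd}_2(F)\ge i$;

{\rm (b)} $i=3$, ${\rm char}(F)\ne2,3$ and ${\rm cd}_3(F)\ge3$;

{\rm (c)} ${\rm char}(F)=p>0$ and $[F:F^p]\ge p^i$.
\end{coro}

\begin{proof}
Put $p=2$ in case (a) and $p=3$ in case (b). The hypothesis on
${\rm cd}_p(F)$ gives a finite separable extension $L/F$, containing
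the $p$-th roots of unity, with $H^i(L,\mathbb{Z}/p\mathbb{Z})\ne0$
(\cite{Se}, Ch.~I, 3.3 and 4.1). By the norm residue theorem
\cite{Vo}, this group is generated by the symbols
$(a_1)\cup\dots\cup(a_i)$ with $a_j\in L^*$. Choose a nonzero symbol.

In case (a), the $i$-fold Pfister form attached to $a_1,\dots,a_i$ is
anisotropic, since an isotropic Pfister form has trivial symbol
\cite{EL}. It has degree $2$ and $2^i$ variables.

In case (b), the symbol algebra $A$ of degree $3$ attached to $a_1,a_2$
is a division algebra, and by the projection formula $a_3$ is not a
reduced norm of $A$. Under these two conditions, the first Tits
construction $J(A,a_3)$ is a division algebra (\cite{KMRT}, \S39). Its
norm is an anisotropic cubic form in $27$ variables.

In case (c), take $p^i$ elements $\beta_j\in F$ that are linearly
independent over $F^p$. The form $\sum_j\beta_jX_j^p$ is anisotropic.
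In all three cases, Theorem \ref{thmain} applies.
\end{proof}

\begin{coro}\label{corrank}
A field satisfying the hypotheses of Theorem \ref{thmain} has Tsen rank
$i$ or $i+1$.
\end{coro}

\begin{proof}
Replace each polynomial of degree $d$ without constant term by its
homogeneous components. Since $1^i+\dots+d^i\le d^{i+1}$, type $C_i'$
implies $T_{i+1}$. On the other hand, Lemma \ref{lemN}~(b) provides
anisotropic forms of degree $\nu p^b$ in $p^{bi}$ variables, and
$p^{bi}>(\nu p^b)^{i-1}$ for large $b$. So the Tsen rank is at least
$i$.
\end{proof}

\begin{rema}\label{remlimit}
The restriction to prime power degree is used in solving the congruence
in \eqref{Deltaj}. There the inequality $e_j\le p^{c-h}$ bounds the
power of $p$ that divides $e_j$. If $p$ is replaced by an integer with
two prime factors, $e_j$ may be a large power of just one of them, and
the congruence need not be solvable. Thus our proof does not treat a
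$C_i$-field whose only normic forms of order $i$ have such degrees.

Nor does it decide Problem \ref{prob}, since a field of dimension
$\le1$ offers no division algebra from which to start. Such a field can
be of type $C_2$ without being of type $C_1$, as shown by the algebraic
extensions of $\mathbb{F}_p(X)$ constructed in \cite{Ch}. These
particular fields inherit type $C_2'$ from $\mathbb{F}_p(X)$. We know of
no $C_i$-field that fails to be of type $C_i'$.
\end{rema}

\end{document}
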